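\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Dsg}{\mathbf{D}_{\rm sg}}
\newcommand{\Sdg}{\mathbf{S}_{\rm dg}}
\newcommand{\per}{\mathbf{per}}
\newcommand{\mf}{\mathbf{mf}}
\newcommand{\thick}{\mathrm{thick}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ol}{\overline}

\begin{document}
\title[Curved Leavitt algebras and singularity categories]{The curved Leavitt algebra, matrix factorizations and the singularity category}
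\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any module-finite algebra $\Lambda$ over a commutative regular ring, we prove that the dg singularity category of $\Lambda$ is quasi-equivalent to the category of matrix factorizations over a curved Leavitt algebra, built from a finite projective resolution of $\Lambda$. This covers all artin algebras, and all commutative rings that are complete noetherian local or of finite type over a field.

The result comes from a statement over an arbitrary base ring. That statement contains both the theorem of Chen and Wang on split finite dimensional algebras and the description of hypersurfaces by matrix factorizations. A ring of length two shows that no choice of base ring extends the construction to all artinian rings. The appendix proves the conjecture of Keller and Wang on localizations of finitely cellular dg algebras.
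\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The background and main results}

Let $\Lambda$ be a left noetherian ring. Dividing the bounded derived category $\D^b(\Lambda\mbox{-mod})$ by the perfect complexes, one obtains the \emph{singularity category} $\Dsg(\Lambda)$ of \cite{Buc,Orl}. The same quotient, formed with dg categories, is the \emph{dg singularity category} $\Sdg(\Lambda)$.

There are two well-known kinds of explicit descriptions. For a hypersurface $\Lambda=E/(w)$ in a regular ring $E$, the singularity category consists of matrix factorizations of $w$ \cite{Eis,Buc,Orl}; see \cite{BW} for complete intersections. For a quiver algebra with radical square zero, it is the perfect derived category of a Leavitt path algebra \cite{Smi,CY}.

Chen and Wang \cite{CW1} extended the second description to every finite dimensional algebra given by a quiver with relations. They proved that
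\begin{equation}\label{eq:CW}
\Sdg(\Lambda)\simeq \per_{\rm dg}(L_E(J),\partial),
\end{equation}
where $L_E(J)$ is the Leavitt algebra of the Jacobson radical $J$ over $E=\Lambda/J$, and $\partial$ encodes the product of $J$. Their proof needs a decomposition $\Lambda=E\oplus J$ with $E$ a subring, and applies to artin algebras having one \cite{CLZZ}. Dg Leavitt algebras have since entered the proof of Keller's conjecture for split algebras \cite{XZ}. For a left artinian ring that is finite over a semisimple subring, \cite{CW2} describes the triangulated category $\Dsg(\Lambda)$ as a stable module category, by means of another Leavitt ring.

All these Leavitt descriptions start from a semisimple subring over which $\Lambda$ is finite. They do not apply to rings of positive Krull dimension, nor to $\mathbb{Z}/p^4$. We remove this hypothesis by replacing the radical with a resolution and allowing curvature. For a curved dg ring $L$, denote by $\mf(L)$ the dg category of its \emph{matrix factorizations}, that is, of the curved dg modules that are finitely generated projective as graded modules.

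\begin{thmx}\label{thmA}
Let $E$ be a commutative regular noetherian ring and $\Lambda$ a module-finite $E$-algebra. Take any finite resolution $A\to\Lambda$ by finitely generated projective $E$-modules in which $1_\Lambda$ lifts to a basis element $e$ of a free direct summand of $A^0$. Put $M=\Sigma(A/Ee)$. Then the graded Leavitt algebra $L_E(M)$ has a differential $\partial$ and a curvature $h$ for which there is a quasi-equivalence
$$\Sdg(\Lambda)\simeq \mf(L_E(M),\partial,h).$$
\end{thmx}

Such resolutions always exist, and no idempotent completion is involved. By Cohen's structure theorem, Theorem~\ref{thmA} applies to every artin algebra and to every module-finite algebra over a complete commutative noetherian local ring. It also applies to module-finite algebras over commutative rings essentially of finite type over a field or over $\mathbb{Z}$.

When $\Dsg(\Lambda)$ has a generator, the curvature can be removed; see Corollary~\ref{cor:path}. In particular, every connected artin algebra satisfies
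$$\Sdg(\Lambda)\simeq\per_{\rm dg}(L_E(Q),\partial)$$
for a dg Leavitt path algebra of a finite graded quiver $Q$ over a regular local ring $E$.

Theorem~\ref{thmA} is a case of a relative result. For a dg ring $\Lambda$ over an arbitrary ring $E$, let $\Sdg(\Lambda,E)$ be the dg quotient of the dg $\Lambda$-modules that are perfect over $E$ by those that are perfect over $\Lambda$; compare \cite{BRTV,GS}. A \emph{model} of $\Lambda$ over $E$ is a curved tensor ring $T_E(M^*)$ with an acyclic twisting element; see Definition~\ref{def:model}.

\begin{thmx}\label{thmB}
Let $E$ be any ring and $\Lambda$ a dg $E$-ring concentrated in nonpositive degrees. Each model of $\Lambda$ over $E$ gives a quasi-equivalence
$$\Sdg(\Lambda,E)\simeq\mf(L_E(M),\partial,h).$$
A model exists in each of the following cases.
\begin{enumerate}
\item $E$ is commutative, and $\Lambda$ is a bounded dg $E$-algebra, perfect over $E$.
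\item $\Lambda$ is an ordinary ring with a bimodule decomposition $\Lambda=E\oplus\ol\Lambda$, where $\ol\Lambda$ is finitely generated projective as a left $E$-module.
\item $\Lambda=E/I$ for an ideal $I$ that is finitely generated projective as a left $E$-module.
\end{enumerate}
\end{thmx}

Case (2) contains \eqref{eq:CW}, and case (3) contains the hypersurface theorem. Case (3) also shows that every finite dimensional algebra over a field behaves like a hypersurface: its singularity category consists of the matrix factorizations of one central element in a Leavitt ring with zero differential; see Corollary~\ref{cor:hyp}.

It is natural to ask whether every artinian ring can be treated by choosing $E$ suitably, perhaps noncommutative or non-noetherian. The answer is negative.

\begin{thmx}\label{thmC}
There is a local artinian ring $\Lambda$ of length two such that, for every ring homomorphism $E\to\Lambda$, the simple $\Lambda$-module is not perfect over $E$.
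\end{thmx}

For this ring, no base $E$ gives $\Sdg(\Lambda,E)$ the objects of $\Sdg(\Lambda)$. We do not exclude an equivalence with some $\mf(L)$ that does not come from a model. Nor do we settle the case of commutative noetherian rings that are not finite over a regular ring.

The proof of Theorem~\ref{thmB} combines Koszul duality with a localization, as does the proof of \eqref{eq:CW} by Keller and Wang in \cite[Appendix~A]{CW1}; compare \cite{GG} for Koszul duality and singularity categories over a field. Curved Koszul duality is due to Positselski \cite{Pos1,Pos2}. Its use over a commutative base, and the $A_\infty$-structures on resolutions behind case (1), are due to Burke \cite{Bur1,Bur2}. We prove the versions that we need. The new step is Theorem~\ref{thm:loc}, which identifies the quotient with $\mf(L)$ over any base ring, without regularity or coherence.

Keller and Wang also proposed a route to their localization through a conjecture on finitely cellular dg algebras \cite[Subsection~A.5]{CW1}. We prove this conjecture in Theorem~\ref{thm:KW}.

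\subsection{Conventions and structure}

Modules are left modules unless stated otherwise. Gradings are cohomological, elements are homogeneous, and graded maps obey the Koszul sign rule. Everything is linear over a fixed commutative ring acting centrally, which may be $\mathbb{Z}$.

We fix a ring $E$ and write $\otimes=\otimes_E$. A \emph{dg $E$-ring} is a dg ring $B$ with a ring homomorphism $E\to Z^0(B)$. We denote by $\D_E(B)\subseteq\D(B)$ the full subcategory of dg modules that are perfect over $E$. If it contains $B$, then $\Sdg(B,E)$ is the dg quotient enhancing $\D_E(B)/\per(B)$.

A quasi-equivalence means an isomorphism in the homotopy category of dg categories. We use two standard facts. The functor $H^0$ takes dg quotients of pretriangulated dg categories to Verdier quotients \cite{Dri}. A dg functor between pretriangulated dg categories is a quasi-equivalence once it induces an equivalence on $H^0$.

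Section~\ref{sec2} introduces the curved Leavitt algebra, and Section~\ref{sec3} realizes its matrix factorizations as a dg quotient. Theorem~\ref{thmB} is proved in Sections~\ref{sec4} and~\ref{sec5}. Section~\ref{sec6} contains Theorem~\ref{thmA} and its applications, and Section~\ref{sec7} contains Theorem~\ref{thmC}. The appendix is independent of the rest.

\section{The curved Leavitt algebra}\label{sec2}

In this section, we extend a curved differential from a tensor ring to its Leavitt algebra. For $h=0$ and a quadratic differential, this is the construction of \cite[Section~3]{CW1}.

A \emph{cdg ring} \cite{Pos1} is a graded ring $R$ with a derivation $\partial$ of degree one and an element $h$ of degree two, such that $\partial^2=[h,-]$ and $\partial(h)=0$. A \emph{connection} on a graded $R$-module is an additive map $\nabla$ of degree one with
$$\nabla(rg)=\partial(r)g+(-1)^{|r|}r\nabla(g).$$
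If $\nabla^2=h$, we have a \emph{cdg module}. Graded $R$-linear maps between cdg modules form complexes, with $d\phi=\nabla\phi-(-1)^{|\phi|}\phi\nabla$. The cdg modules that are finitely generated projective as graded modules form a dg category $\mf(R)$. It is closed under shifts and cones.

Let $M$ be a graded $E$-$E$-bimodule, concentrated in negative degrees and finitely generated projective as a left module. The dual $M^*=\Hom_E(M,E)$ is a bimodule through $(afb)(x)=f(xa)b$. Fix homogeneous dual bases $x_i\in M$ and $f_i\in M^*$, so that
$$x=\sum_i f_i(x)x_i \quad\mbox{and}\quad f=\sum_i f_i\,f(x_i).$$
The element $\sum_i f_i\otimes x_i$ commutes with $E$. Set $T=T_E(M^*)$, and let $\ft$ be the ideal generated by $M^*$. It consists of the elements of positive degree. The \emph{Leavitt algebra} \cite[Section~2]{CW1} is the graded ring
$$L=L_E(M)=T_E(M^*\oplus M)\big/\big(xf-f(x),\ 1-\textstyle\sum_i f_ix_i \mid x\in M,\ f\in M^*\big).$$
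The canonical map $T\to L$ need not be injective.

\begin{lem}\label{lem:local}
Let $N$ be a graded $T$-module for which the multiplication $M^*\otimes N\to N$ is bijective. Then the action extends uniquely to $L$, and $L\otimes_TN\simeq N$.
\end{lem}

\begin{proof}
The rule $x(fn)=f(x)n$ is well defined, satisfies the relations of $L$, and is forced by them. Every $L$-module $N'$ equals $M^*N'$, so the same rule shows that $T$-linear maps between $L$-modules are $L$-linear. Thus restriction to $T$ is fully faithful, and the counit $L\otimes_TN\to N$ is invertible.
\end{proof}

By a \emph{cdg tensor ring} we mean a cdg structure $(\partial,h)$ on $T$ with $\partial(E)=0$. Then $h$ commutes with $E$. For degree reasons, $h\in\ft$ and $\partial(\ft)\subseteq\ft$.

\begin{lem}\label{lem:ext}
For a cdg tensor ring, $\partial$ extends uniquely to a derivation of $L$, and $(L,\partial,h)$ is a cdg ring.
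\end{lem}

\begin{proof}
The element $\xi=\sum_i\partial(f_i)x_i\in L$ commutes with $E$ and satisfies $\xi f=\partial(f)$. Put $\partial(x)=-(-1)^{|x|}x\xi$. The Leibniz rule gives $\partial(xf)=0$ and $\partial(\sum_i f_ix_i)=\xi-\sum_if_ix_i\xi=0$. Hence $\partial$ is defined on $L$.

A derivation $\rho$ of $L$ that vanishes on $T$ satisfies $\rho(x)f=0$ for all $f$. So $\rho(x)=\sum_i\rho(x)f_ix_i=0$. This proves uniqueness. Applied to $\rho=\partial^2-[h,-]$, it proves the last assertion.
\end{proof}

We call $(L,\partial,h)$ the \emph{curved Leavitt algebra} of $(T,\partial,h)$.

A graded $T$-module is \emph{induced} if it has the form $G=T\otimes V$. We then write $\ol G=G/\ft G=V$. By the graded Nakayama lemma, every finitely generated projective graded $T$-module is induced from a finitely generated projective graded $E$-module. For induced $G$, we have bijections
\begin{equation}\label{eq:contr}
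\ft G\simeq M^*\otimes G\simeq\Hom_E(M,G),\qquad g\longmapsto(x\mapsto x\cdot g),
\end{equation}
where $x\cdot(fg')=f(x)g'$. The inverse sends $\psi$ to $\sum_if_i\psi(x_i)$. If $G$ is moreover a cdg module, then $\ft G$ is a cdg submodule and $\ol G$ is a complex of $E$-modules.

\section{Expansions and a dg quotient}\label{sec3}

Throughout this section, $(T,\partial,h)$ is a cdg tensor ring. We show that $\mf(L)$ is the quotient of $\mf(T)$ by a single object. The main tool replaces the functor $\Omega_{\rm nc}$ of \cite{CW1} by an operation that acts in one degree at a time.

Let $F=T\otimes V$, where $V$ is finitely generated projective and lies in degrees $\leq j$. Its \emph{expansion} is
$$F'=T\otimes V',\qquad V'=V^{<j}\oplus(M\otimes V^j).$$
Note that $V'$ lies in degrees $\leq j-1$. Let $u\colon F\to F'$ be the $T$-linear map that is the identity on $V^{<j}$ and sends $v\in V^j$ to $\sum_if_i\otimes x_i\otimes v$.

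\begin{lem}\label{lem:exp}
The following statements hold.
\begin{enumerate}
\item The map $L\otimes_Tu$ is an isomorphism.
\item For induced $G$, the map $u^*\colon\Hom_T(F',G)\to\Hom_T(F,G)$ is injective. Its image consists of those $\phi$ with $\phi(V^j)\subseteq\ft G$.
\item For each endomorphism $\phi$ of $F$ of degree $\geq0$, there is a unique endomorphism $\phi'$ of $F'$ with $\phi'u=u\phi$.
\item For each connection $\nabla$ on $F$, there is a unique connection $\nabla'$ on $F'$ with $\nabla'u=u\nabla$. Moreover, $(\nabla')^2-h=(\nabla^2-h)'$.
\end{enumerate}
\end{lem}

\begin{proof}
The inverse in (1) is the identity on $V^{<j}$ and is given on $L\otimes M\otimes V^j$ by $l\otimes x\otimes v\mapsto lx\otimes v$. Statement (2) follows from \eqref{eq:contr}: the only possible extension of $\phi$ sends $x\otimes v$ to $(-1)^{|\phi||x|}x\cdot\phi(v)$. All elements of $F'$ of degree $\geq j$ lie in $\ft F'$, so (3) follows from (2).

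For (4), take the connection $\nabla''=\partial\otimes1$ on $F'$. The map $u\nabla-\nabla''u$ is $T$-linear of degree one. By (2), it equals $\psi u$ for a unique $\psi$, and we put $\nabla'=\nabla''+\psi$. The last identity follows from the uniqueness in (3).
\end{proof}

The existence and uniqueness of $\nabla'$ use only that $\partial$ is a derivation of degree one vanishing on $E$. Iterating the construction, we obtain a sequence $F=F_0\to F_1\to\cdots$ with $\ol{F_n}$ in degrees $\leq j-n$. If $F$ belongs to $\mf(T)$, this is a sequence of closed morphisms in $\mf(T)$.

\begin{lem}\label{lem:colim}
We have $\varinjlim F_n\simeq L\otimes_TF$. For $k\geq0$, the functor $L\otimes_T-$ induces a bijection
$$\varinjlim\End^k_T(F_n)\simeq\End^k_L(L\otimes_TF).$$
\end{lem}

\begin{proof}
The multiplication $M^*\otimes F_n\to F_n$ is bijective in degrees $>j-n$. So Lemma~\ref{lem:local} applies to $F_\infty=\varinjlim F_n$, and Lemma~\ref{lem:exp}(1) gives $F_\infty\simeq L\otimes_TF_\infty\simeq L\otimes_TF$.

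For $k\geq0$, we apply Lemma~\ref{lem:exp}(2) $n$ times with $G=F_n$, whose elements of degree $>j-n$ lie in $\ft F_n$. It follows that $\End_T^k(F_n)\to\Hom_T^k(F,F_n)$ is bijective. Since $F$ is finitely generated projective, the colimit of the right hand side is $\Hom^k_T(F,L\otimes_TF)=\End^k_L(L\otimes_TF)$.
\end{proof}

Consider the cdg module
$$K_0=Te\oplus Te',\qquad |e|=0,\quad |e'|=1,\quad \nabla e=e',\quad\nabla e'=he.$$
It is contracted by the map $e'\mapsto e$, $e\mapsto0$. Let $K$ be its expansion with $j=1$. Thus $\ol K=Ee\oplus Me'$ lies in nonpositive degrees.

For $a\in E$, the map $e\mapsto ae$, $e'\mapsto ae'$ is a closed endomorphism of $K_0$. By Lemma~\ref{lem:exp}, these maps define a right action of $E$ on $K$ by closed endomorphisms.

\begin{lem}\label{lem:K}
Let $G$ be a cdg $T$-module whose underlying graded module is induced. Then evaluation at $e$ is a natural $E$-linear quasi-isomorphism
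$$\varepsilon\colon\Hom_T(K,G)\longrightarrow\ol G.$$
\end{lem}

\begin{proof}
By Lemma~\ref{lem:exp}(2), $\Hom_T(K,G)$ is the subcomplex of $\Hom_T(K_0,G)$ given by the condition $\phi(e')\in\ft G$. For such $\phi$, we have $(d\phi)(e)\equiv\nabla\phi(e)$ modulo $\ft G$, so $\varepsilon$ is a chain map. It is surjective. Its kernel $\Hom_T(K_0,\ft G)$ is acyclic, since $K_0$ is contractible.
\end{proof}

\begin{lem}\label{lem:cone}
For $F\in\mf(T)$, the cone of each map $F\to F_n$ lies in $\thick\langle K\rangle$.
\end{lem}

\begin{proof}
It suffices to treat $u\colon F\to F'$. Note that $V^j$ is a subcomplex of $\ol F$. Lemma~\ref{lem:exp}(2) gives an exact sequence of complexes
$$0\longrightarrow\Hom_T(F',G)\longrightarrow\Hom_T(F,G)\longrightarrow\Hom_E(V^j,\ol G)\longrightarrow0,$$
natural in $G\in\mf(T)$. By Lemma~\ref{lem:K}, the last term is naturally quasi-isomorphic to $\Hom_T(K\otimes V^j,G)$. Yoneda's lemma gives $\Sigma^{-1}{\rm Cone}(u)\simeq K\otimes V^j$ in $H^0\mf(T)$. The latter is a direct summand of a finite sum of shifts of $K$.
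\end{proof}

\begin{thm}\label{thm:loc}
The dg functor $L\otimes_T-$ induces a quasi-equivalence
$$\mf(T)/\thick\langle K\rangle\simeq\mf(L).$$
\end{thm}

\begin{proof}
The module $L\otimes_TK\simeq L\otimes_TK_0$ is contractible, so the functor factors through the quotient. For $F,G\in\mf(T)$, Lemma~\ref{lem:colim} gives an isomorphism of complexes
$$\Hom_L(L\otimes_TF,L\otimes_TG)\simeq\varinjlim\Hom_T(F,G_n).$$
By Lemma~\ref{lem:cone}, the maps $G\to G_n$ are invertible in the Verdier quotient. Hence the induced functor on $H^0$ is full. If a closed morphism $F\to G$ of degree zero becomes null-homotopic over $L$, then some composite $F\to G\to G_n$ is null-homotopic. So the morphism vanishes in the quotient. By the calculus of fractions, the functor is faithful.

It remains to lift an object $(P,\nabla_P)$ of $\mf(L)$. We use Lemma~\ref{lem:colim} for $k=0,1,2$ in turn. The graded module $P$ is the image of an idempotent of $L\otimes_TF$, with $F$ finitely generated free. This idempotent comes from an idempotent of some $F_n$. After renaming, we may therefore assume that $P=L\otimes_TF$ with $F$ finitely generated projective.

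Choose any connection on $F$. The induced connection on $P$ differs from $\nabla_P$ by an element of $\End^1_L(P)$, which comes from some $\End_T^1(F_n)$. Hence $\nabla_P$ is induced by a connection $\nabla$ on $F_n$. The element $\nabla^2-h\in\End^2_T(F_n)$ vanishes over $L$, so it vanishes on $F_m$ for some $m\geq n$. By Lemma~\ref{lem:exp}(4), $F_m$ is then an object of $\mf(T)$ with $L\otimes_TF_m\simeq P$.
\end{proof}

\section{Models and the relative singularity category}\label{sec4}

In this section, we identify the quotient in Theorem~\ref{thm:loc} with a relative singularity category.

\subsection{Koszul duality}

Let $T$ be a cdg tensor ring. Set $B=\End_T(K)^\op$, which is a dg $E$-ring. By Lemma~\ref{lem:K}, it is quasi-isomorphic to $\ol K$ over $E$. Hence $B$ is perfect over $E$, and $H^i(B)=0$ for $i>0$. In particular, $\D(B)$ has a standard t-structure. We denote canonical truncations by $\mathsf{t}_{\geq n}$.

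\begin{prop}\label{prop:Koszul}
The dg functor $\Phi=\Hom_T(K,-)$ induces a triangle equivalence $H^0\mf(T)\simeq\D_E(B)$, sending $K$ to $B$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:K}, we have $\Phi G\simeq\ol G$ over $E$. So $\Phi$ takes values in $\D_E(B)$. It is bijective on morphisms whose source lies in $\thick\langle K\rangle$.

Let $F,G\in\mf(T)$, with $\ol G$ in degrees $\geq-m$. By Lemma~\ref{lem:cone}, there is an exact triangle $C\to F\to F_n\to\Sigma C$ with $C\in\thick\langle K\rangle$ and $\ol{F_n}$ in degrees $\leq-m-2$. The complex $\Hom_T(F_n,G)$ vanishes in degrees $\leq1$. The t-structure gives $\Hom_{\D(B)}(\Phi F_n,\Sigma^i\Phi G)=0$ for $i\leq1$. Thus we may replace $F$ by $C$ on both sides, and $\Phi$ is fully faithful.

Now take $Y\in\D_E(B)$. Over $E$, it is isomorphic to a bounded complex of finitely generated projectives, say in degrees $\geq-m$. Its top cohomology $H^j(Y)$ is finitely generated over $E$. So there is a map $\Sigma^{-j}B^r\to Y$ whose cone lies in $\D_E(B)$ and has cohomology only in degrees $<j$. Repeating this, we find a map $Q\to Y$ whose cone has cohomology in degrees $\leq-m-2$, where $Q$ is a finite iterated extension of shifts of $B$. Then $\mathsf{t}_{\geq-m}Q\simeq Y$. By full faithfulness, $Q\simeq\Phi G$ for some $G\in\mf(T)$.

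The complex $W=\mathsf{t}_{\geq-m}\ol G$ is isomorphic to $Y$ in $\D(E)$. Its terms in degrees $>-m$ are projective. Hence for every $E$-module $N$,
$${\rm Ext}^1_E(W^{-m},N)\simeq\Hom_{\D(E)}(W,\Sigma^{m+1}N)=0.$$
So $W^{-m}$ is finitely generated projective as well.

Let $G''\subseteq G$ be the submodule generated by the elements of degree $<-m$ and their images under $\nabla$. It is stable under $\nabla$, because $\nabla^2=h$. The underlying graded module of $G/G''$ is $T\otimes W$, so $G/G''\in\mf(T)$. The map $\Phi G\to\Phi(G/G'')$ is isomorphic over $E$ to $\ol G\to W$. Therefore $\Phi(G/G'')\simeq\mathsf{t}_{\geq-m}Q\simeq Y$.
\end{proof}

\subsection{Models}

Let $\Lambda$ be a dg $E$-ring concentrated in nonpositive degrees. Let $\tau\in T\otimes\Lambda$ be an element of degree one commuting with $E$. Necessarily $\tau\in\ft\otimes\Lambda$. It defines a connection on $T\otimes\Lambda$ by
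\begin{equation}\label{eq:twist}
\nabla(t\otimes\lambda)=\partial(t)\otimes\lambda+(-1)^{|t|}(t\tau\lambda+t\otimes d\lambda).
\end{equation}
This connection also satisfies the Leibniz rule for the right action of $\Lambda$. Consequently,
\begin{equation}\label{eq:MC}
(\nabla^2-h)(1\otimes\lambda)=(\nabla\tau-h\otimes1)\lambda.
\end{equation}
By Lemma~\ref{lem:exp}(2), the map $K_0\to T\otimes\Lambda$ given by $e\mapsto1\otimes1$ and $e'\mapsto\tau$ extends uniquely to
$$\pi\colon K\longrightarrow T\otimes\Lambda,\qquad \pi(xe')=x\cdot\tau.$$
If $\nabla\tau=h\otimes1$, then $T\otimes\Lambda$ is a cdg module and $\pi$ is closed.

\begin{defn}\label{def:model}
A \emph{model} of $\Lambda$ over $E$ is a cdg tensor ring $(T,\partial,h)$ with an element $\tau$ as above, such that $\nabla\tau=h\otimes1$ and $\ol\pi\colon\ol K\to\Lambda$ is a quasi-isomorphism.
\end{defn}

\begin{thm}\label{thm:main}
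Each model of $\Lambda$ over $E$ gives a quasi-equivalence
$$\Sdg(\Lambda,E)\simeq\mf(L,\partial,h).$$
It sends a dg $\Lambda$-module $Y$ that is finitely generated projective over $E$ to $L\otimes Y$, with the connection given by formula \eqref{eq:twist}.
\end{thm}

\begin{proof}
Consider the dg $B$-$\Lambda$-bimodule $N=\Hom_T(K,T\otimes\Lambda)$ and its cocycle $\pi$. By Lemma~\ref{lem:K}, $\varepsilon\colon N\to\Lambda$ is a quasi-isomorphism of $E$-$\Lambda$-bimodules, and $\varepsilon(\pi)=1$. So the map $\Lambda\to N$, $\lambda\mapsto\pi\lambda$, is a quasi-isomorphism. The map $B\to N$, $b\mapsto b\pi$, corresponds under $\varepsilon$ to $\ol\pi$, and is a quasi-isomorphism too.

It follows that $N\otimes^{\mathbf L}_\Lambda-\colon\D(\Lambda)\to\D(B)$ is an equivalence sending $\Lambda$ to $B$; see \cite[Subsection~6.1]{Kel1}. By means of $\varepsilon$, it commutes with restriction to $E$. Hence it induces a quasi-equivalence $\Sdg(\Lambda,E)\simeq\Sdg(B,E)$. We now apply Proposition~\ref{prop:Koszul} and Theorem~\ref{thm:loc}.

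For the last assertion, the natural map $N\otimes^{\mathbf L}_\Lambda Y\to\Phi(T\otimes Y)$ is invertible, since $\varepsilon$ identifies both sides with $Y$.
\end{proof}

\section{The construction of models}\label{sec5}

In this section, we complete the proof of Theorem~\ref{thmB}. Let $\partial$ be any derivation of $T$ of degree one vanishing on $E$, and let $h$ be any element of degree two commuting with $E$. Put $\rho=\partial^2-[h,-]$, which is a derivation. For any connection $\nabla$, the operator $R=\nabla^2-h$ satisfies
\begin{equation}\label{eq:Bianchi}
R(tz)=\rho(t)z+tR(z),\qquad \nabla R-R\nabla=-\partial(h).
\end{equation}

\subsection{The commutative base}

Let $E$ be commutative and $\Lambda$ a bounded dg $E$-algebra in nonpositive degrees. A \emph{pointed resolution} is a quasi-isomorphism $\pi_0\colon A\to\Lambda$, where $A$ is a bounded complex of finitely generated projective modules in nonpositive degrees, together with a basis element $e$ of a free summand of $A^0$ such that $\pi_0(e)=1$.

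A pointed resolution exists whenever $\Lambda$ is perfect over $E$. Indeed, start from a resolution $\pi_0\colon A'\to\Lambda$ without $e$, and choose $z\in A'^0$ and $\lambda\in\Lambda^{-1}$ with $d\lambda=1-\pi_0(z)$. Then adjoin free generators $e$ and $w$ with $dw=e-z$, $\pi_0(e)=1$ and $\pi_0(w)=\lambda$.

The next result is a dual form of Burke's transfer theorem \cite{Bur2}.

\begin{prop}\label{prop:comm}
For every pointed resolution $A\to\Lambda$, there is a model of $\Lambda$ with $M=\Sigma(A/Ee)$.
\end{prop}

\begin{proof}
Identify $A$ with $Ee\oplus Me'$ as a graded module. Consider arbitrary triples $(\partial,h,\tau)$ of the correct degrees, with $\partial$ an $E$-linear derivation and no equations imposed. Each triple defines connections on $K$ and on $T\otimes\Lambda$, and a map $\pi$. Form the cone
$$Z=(T\otimes\Lambda)\oplus\Sigma K,\qquad\nabla(g+\Sigma k)=\nabla g+\pi(k)-\Sigma\nabla k.$$
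We have $\ol Z=\Lambda\oplus\Sigma Ee\oplus W$, where $W=\Sigma Me'$. Put $w_i=\Sigma(x_ie')$, and let $c=\sum_if_i\otimes x_ie'\in K$ be the image of $e'\in K_0$. Then $\Sigma c=\sum_i(-1)^{|f_i|}f_iw_i$.

\emph{Step 1: parametrizing the triples.} Since $\nabla c=he$ and $\pi(c)=\tau$, we have
$$\sum_if_i\nabla(w_i)=\tau-\Sigma(he)-\sum_i(-1)^{|f_i|}\partial(f_i)w_i.$$
As the triple varies, the right hand side runs exactly once through the elements of $Z$ of degree one. These all lie in $\ft Z$. By \eqref{eq:contr}, triples correspond bijectively to $E$-linear maps $\nabla|_W\colon W\to Z$ of degree one. Moreover, changing $\nabla|_W$ by a map into $\ft^nZ$ changes $\tau$, $h$ and $\partial(M^*)$ only by terms of word length $\geq n+1$.

\emph{Step 2: the defect.} Let $R=\nabla^2-h$ on $Z$, and $\omega=\nabla\tau-h\otimes1$. We have $R(\Sigma e)=0$ and $R(1\otimes\lambda)=\omega\lambda$. Computing $R(\Sigma c)$ directly and by \eqref{eq:Bianchi}, we get
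$$\omega+\Sigma(\partial(h)e)-\sum_i(-1)^{|f_i|}\rho(f_i)w_i=\sum_i(-1)^{|f_i|}f_iR(w_i).$$
The three terms on the left lie in different direct summands of $Z$. Therefore
\begin{equation}\label{eq:defect}
R(W)\subseteq\ft^nZ\quad\Longrightarrow\quad\omega\in\ft^{n+1}\otimes\Lambda,\quad\partial(h)\in\ft^{n+1},\quad\rho(M^*)\subseteq\ft^{n+1}.
\end{equation}

\emph{Step 3: the induction.} Start with the triple for which $\nabla|_W$ is the differential of ${\rm Cone}(\pi_0)$. Then $\ol Z={\rm Cone}(\pi_0)$ is an acyclic complex, and $R(W)\subseteq\ft Z$.

Suppose that $R(W)\subseteq\ft^nZ$ with $n\geq1$. By \eqref{eq:Bianchi} and \eqref{eq:defect}, we have $R(\ft^jZ)\subseteq\ft^{j+n}Z$ for all $j$, and $R$ induces a chain map of degree two
$$R_n\colon\ol Z\longrightarrow\ft^nZ/\ft^{n+1}Z=(\ft^n/\ft^{n+1})\otimes\ol Z.$$
Here $\ft^n/\ft^{n+1}$ is a complex, because $\partial^2=\rho+[h,-]$ raises word length. It is bounded with projective terms, so the target of $R_n$ is acyclic.

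The map $R_n$ vanishes on the subcomplex $\Lambda\oplus\Sigma Ee$. The quotient $W$ by this subcomplex is a bounded complex of projectives. Hence $R_n=d\sigma+\sigma d$ for an $E$-linear map $\sigma$ of degree one vanishing on $\Lambda\oplus\Sigma Ee$.

Lift $\sigma|_W$ to a map $W\to\ft^nZ$, and subtract it from $\nabla|_W$. By Step~1, the connection changes by an operator $\delta$ that sends $\ft^jZ$ into $\ft^{j+n}Z$ and induces $-\sigma$ on $\ol Z$. The element $h$ changes within $\ft^{n+1}$. Modulo $\ft^{n+1}Z$, the new defect is therefore
$$R+\nabla\delta+\delta\nabla+\delta^2\equiv R_n-d\sigma-\sigma d=0.$$
So the new triple satisfies $R(W)\subseteq\ft^{n+1}Z$, and the complex $\ol Z$ is unchanged.

Since $\ol Z$ is bounded, $\ft^nZ$ lies in arbitrarily high degrees for large $n$. Thus $R(W)=0$ after finitely many steps. By \eqref{eq:defect}, $\rho$, $\partial(h)$ and $\omega$ all vanish. As $\ol\pi=\pi_0$, we have a model.
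\end{proof}

\subsection{The noncommutative base}

In the remaining two cases, the model is explicit. We identify $M^*\otimes M^*$ with $(M\otimes M)^*$ by sending $g$ to the map $y\otimes x\mapsto y\cdot(x\cdot g)$.

\begin{prop}\label{prop:split}
Let $\Lambda=E\oplus\ol\Lambda$ be as in Theorem~\ref{thmB}(2). For $x,y\in\ol\Lambda$, write $xy=\nu(x\otimes y)+\mu(x\otimes y)$ according to this decomposition. Let $M$ be $\ol\Lambda$, placed in degree $-1$. Then
$$\partial(f)=f\circ\mu,\qquad h=-\nu,\qquad\tau=\sum_if_i\otimes x_i$$
define a model of $\Lambda$.
\end{prop}

\begin{proof}
Since $\mu$ and $\nu$ are bimodule maps, $\partial$ is a bimodule map and $h$ commutes with $E$. We have
$$\nabla\tau=\sum_{i,j}f_if_j\otimes\mu(x_j\otimes x_i)-\sum_{i,j}f_if_j\otimes x_jx_i=h\otimes1.$$
By \eqref{eq:MC} and \eqref{eq:Bianchi}, $R(t\otimes\lambda)=\rho(t)\otimes\lambda$. The second identity of \eqref{eq:Bianchi}, applied to $1\otimes1$, now reads $\sum_i\rho(f_i)\otimes x_i=\partial(h)\otimes1$. The two sides lie in different summands of $T\otimes\Lambda$. Hence $\rho=0$ and $\partial(h)=0$. Finally, $\ol\pi$ is an isomorphism.
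\end{proof}

\begin{prop}\label{prop:quot}
Let $\Lambda=E/I$ be as in Theorem~\ref{thmB}(3). Let $M$ be $I$, placed in degree $-2$, and let $h\in M^*$ be the inclusion $I\to E$. Then $\partial=0$, $h$ and $\tau=0$ define a model of $\Lambda$. In particular, $h$ is central in $L$.
\end{prop}

\begin{proof}
The inclusion is a bimodule map, so $h$ commutes with $E$. For $f\in M^*$, the elements $hf$ and $fh$ send $y\otimes x$ to $f(yx)$ and $yf(x)$, respectively. These agree, so $h$ is central in $T$. By Lemma~\ref{lem:ext}, it is central in $L$.

The element $h\otimes1\in M^*\otimes\Lambda=\Hom_E(I,E/I)$ is zero. In $K$ we have $\nabla(xe')=x\cdot(he)=h(x)e$. So $\ol K$ is the resolution $I\to E$ of $\Lambda$.
\end{proof}

Theorem~\ref{thm:main} and Propositions~\ref{prop:comm}--\ref{prop:quot} prove Theorem~\ref{thmB}.

\section{Applications to algebras over regular rings}\label{sec6}

In this section, we choose $E$ so that the relative singularity category is the absolute one.

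\subsection{Module-finite algebras}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Finitely generated $E$-modules have finite projective dimension. So a complex of $\Lambda$-modules is perfect over $E$ exactly when its total cohomology is finitely generated. Thus $\D_E(\Lambda)\simeq\D^b(\Lambda\mbox{-mod})$, and $\Sdg(\Lambda,E)\simeq\Sdg(\Lambda)$. Apply Proposition~\ref{prop:comm} and Theorem~\ref{thm:main}.
\end{proof}

If $E$ is local and $\Lambda\neq0$, one may take the minimal free resolution. Then $L$ is the Leavitt path algebra of a graded quiver with one vertex, whose number of loops is the total Betti number of $\Lambda$ over $E$ minus one.

For a finite quiver $Q$ with graded arrows, let $L_E(Q)$ be its Leavitt path algebra with coefficients in $E$. We use the conventions of \cite[Section~4]{CW1}.

\begin{cor}\label{cor:path}
In Theorem~\ref{thmA}, assume that finitely generated projective $E$-modules are free and that $\Dsg(\Lambda)$ has a generator. Then there are a finite graded quiver $Q$, a differential $\partial$ on $L_E(Q)$ with $\partial^2=0$, and a quasi-fully faithful dg quasi-functor
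$$\Sdg(\Lambda)\longrightarrow\per_{\rm dg}(L_E(Q),\partial)$$
that is dense up to direct summands. For a connected artin algebra $\Lambda$, the assumptions hold for a suitable regular local ring $E$, and the quasi-functor is a quasi-equivalence.
\end{cor}

\begin{proof}
If $\Dsg(\Lambda)=0$, take the empty quiver. Otherwise, let $P\in\mf(L)$ be a generator. By the proof of Theorem~\ref{thm:loc}, we have $P=L\otimes V$ with $V$ graded free, say of rank $m$. The functor $\Hom_L(P,-)$ embeds $\mf(L)$ into $\per_{\rm dg}(\End_L(P)^\op)$, densely up to summands \cite[Subsection~4.2]{Kel1}.

The dg algebra $\End_L(P)^\op$ is the matrix algebra $M_m(L)$, graded by means of $V$. Let $Q$ have vertices $1,\dots,m$, a loop at $1$ for each basis element of $M$, and one arrow $\beta_j\colon j\to1$ for each $j>1$. The relations $\beta_j\beta_j^*=e_1$ and $\beta_j^*\beta_j=e_j$ supply matrix units, and give $L_E(Q)\simeq M_m(L)$. We assign to $\beta_j$ the degree of its matrix unit.

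The centre of a connected artin algebra is artinian local, hence a quotient of a regular local ring $E$. The module $\Lambda/J$ generates $\Dsg(\Lambda)$, and this category is idempotent-split \cite[Section~2]{Che}.
\end{proof}

A generator is clearly necessary for such a statement. By \cite[Section~4]{ELS}, the category $\D^b(\Lambda\mbox{-mod})$ has a generator whenever $\Lambda$ is module-finite over an excellent ring. So Corollary~\ref{cor:path} applies, for instance, when $E$ is complete regular local or a polynomial ring over a field.

\subsection{Finite dimensional algebras and examples}

Every finite dimensional algebra over a field is a quotient of a path algebra, for example of a free algebra. So the following result has no splitting hypothesis.

\begin{cor}\label{cor:hyp}
Let $k$ be a field, $Q$ a finite quiver and $I\subseteq kQ$ an ideal of finite codimension. Let $L=L_{kQ}(I)$, with $I$ in degree $-2$. Then the inclusion $I\to kQ$ is a central element $h\in L$ of degree two, and
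$$\Sdg(kQ/I)\simeq\mf(L,0,h).$$
\end{cor}

\begin{proof}
The ring $E=kQ$ is hereditary, and each finite dimensional $E$-module has a two-term resolution by finitely generated projectives. Thus $I$ is finitely generated projective. A perfect complex over $E$ is the sum of its shifted cohomology modules, so these are finitely generated. It follows that $\D_E(E/I)\simeq\D^b(E/I\mbox{-mod})$. Apply Proposition~\ref{prop:quot} and Theorem~\ref{thm:main}.
\end{proof}

\begin{exm}
Let $E$ be regular and $w\in E$ a non-zero-divisor. For $\Lambda=E/(w)$, Proposition~\ref{prop:quot} gives $L=E[t,t^{-1}]$ with $|t|=2$, $\partial=0$ and $h=wt$. So $\mf(L)$ is the usual dg category of matrix factorizations of $w$.

For $\Lambda=\mathbb{Z}/p^4$, the stable endomorphism ring of $\mathbb{Z}/p^2$ is $\mathbb{Z}/p^2$. Morphism groups of dg modules over a dg ring over a semisimple ring have no elements of order $p^2$. Hence a semisimple base cannot suffice in Corollary~\ref{cor:path}.
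\end{exm}

\begin{exm}
Let $\Lambda=E\oplus J$ be an artin algebra, with $E$ a semisimple subring and $J$ the radical. In Proposition~\ref{prop:split} we have $h=0$, and $\partial$ is the differential of \cite{CW1}. The generator $\Lambda/J$ is sent to $L$. Since $\Dsg(\Lambda)$ is idempotent-split, $\mf(L)\simeq\per_{\rm dg}(L)$. This recovers \eqref{eq:CW}.

More generally, let $\Lambda$ be finitely generated projective as a left module over a left noetherian subring $E$ of finite global dimension. We may apply Proposition~\ref{prop:split} to the diagonal map $E\to E\times\Lambda$, with $\ol\Lambda=0\times\Lambda$. Since $\Dsg(E)=0$, we obtain $\Sdg(\Lambda)\simeq\mf(L_E(\Lambda),\partial,0)$, with no splitting at all. This includes the rings considered in \cite{CW2}.
\end{exm}

\section{An artinian ring without a regular base}\label{sec7}

In this section, we prove Theorem~\ref{thmC}. The ring is a first order deformation of a large field, whose obstruction to second order is not controlled by finitely many linear forms.

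Let $\F=\mathbb{Q}(r_i,s_i,t_i\mid i\geq1)$ be a rational function field. Consider the biderivation
$$p(a,b)=\sum_i\Big(\frac{\partial a}{\partial r_i}+s_i\frac{\partial a}{\partial t_i}\Big)\frac{\partial b}{\partial s_i}.$$
The sum is finite for all $a$ and $b$. Equip $\Gamma=\F[\epsilon]/(\epsilon^3)$ with the $\epsilon$-bilinear product $a*b=ab+\epsilon p(a,b)$. Its associator is
$$(a*b)*c-a*(b*c)=\epsilon^2\theta(a,b,c),\qquad\theta(a,b,c)=p(p(a,b),c)-p(a,p(b,c)).$$
Therefore $\Lambda=\Gamma/\epsilon^2\Gamma$ is an associative local ring of length two, with simple module $\F$.

The map $\theta$ is a Hochschild $3$-cocycle. Its antisymmetrization $\vartheta$ is the Jacobiator of the bracket $\{a,b\}=p(a,b)-p(b,a)$, so it is a derivation in each argument. The nonzero brackets of variables are $\{r_i,s_i\}=1$ and $\{t_i,s_i\}=s_i$, up to order. It follows that
\begin{equation}\label{eq:jac}
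\vartheta=\sum_i\frac{\partial}{\partial r_i}\wedge\frac{\partial}{\partial s_i}\wedge\frac{\partial}{\partial t_i}.
\end{equation}
The same formulas define $\theta$ and $\vartheta$ on an algebraic closure $\ol\F$.

\begin{proof}[Proof of Theorem~\ref{thmC}]
Suppose that $E\to\Lambda$ is a ring homomorphism and that $\F$ has a finite resolution $X$ by finitely generated projective $E$-modules. After tensoring with $\mathbb{Q}$, we may assume that $E$ is a $\mathbb{Q}$-algebra.

\emph{Step 1: a homotopy action.} Write $\Lambda\otimes X$ as the sum of a contractible complex and a minimal complex $(P,d)$ of free $\Lambda$-modules, of total rank $n$. Then $P/\epsilon P={\rm Tor}^E_*(\F,\F)$.

The dg algebra $\End_E(X)$ has no cohomology in negative degrees. Over a field, quasi-isomorphisms of dg algebras have $A_\infty$-quasi-inverses \cite{Kel2}. So the right action of $\F$ on itself lifts to an $A_\infty$-morphism $\F\to\End_E(X)^\op$ over $\mathbb{Q}$. This in turn gives an $A_\infty$-morphism
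$$(\phi_j)_{j\geq1}\colon\F\longrightarrow\End_\Lambda(P)^\op=M_n(\Lambda).$$
A bar will denote reduction modulo $\epsilon$. The map $\ol\phi_1\colon\F\to M_n(\F)$ is the ring homomorphism describing the right action on ${\rm Tor}^E_*(\F,\F)$.

Consider the graded algebra of alternating $\mathbb{Q}$-multilinear forms on $\F$ with values in the graded matrix algebra $M_n(\Lambda)$. Put $\Phi_0=d$. For $j\geq1$, let $\Phi_j$ be the antisymmetrization of $\phi_j$, with the usual signs. It is a $j$-form with values in matrices of degree $1-j$. Since $\F$ is commutative, the terms of the $A_\infty$-equations that involve products in $\F$ cancel under antisymmetrization. What remains is $\Phi*\Phi=0$, where $\Phi=\sum_j\Phi_j$.

\emph{Step 2: a trace identity.} Lift the entries of $\Phi$ linearly to $\Gamma$. Then $\Phi*\Phi=\epsilon^2W$ with $W=\sum_jW_j$, where $W_j$ is a $j$-form with values in matrices over $\F$ of degree $2-j$. Comparing $(\Phi*\Phi)*\Phi$ with $\Phi*(\Phi*\Phi)$, we get
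$$\theta(\ol\Phi,\ol\Phi,\ol\Phi)=W\ol\Phi-\ol\Phi W.$$
Here $\theta$ is extended to matrices by $\theta(A,B,C)_{il}=\sum_{j,k}\theta(A_{ij},B_{jk},C_{kl})$.

Take the $3$-form component, and then the ordinary trace, without signs. Since $P$ is minimal, $\ol\Phi_0=0$. So the left hand side becomes, up to sign,
$$\Theta(a_1,a_2,a_3)=\sum_{\gamma\in S_3}{\rm sgn}(\gamma)\,{\rm tr}\,\theta\big(\ol\phi_1(a_{\gamma1}),\ol\phi_1(a_{\gamma2}),\ol\phi_1(a_{\gamma3})\big).$$
On the right, $W_0\ol\Phi_3-\ol\Phi_3W_0$ and $W_2\ol\Phi_1-\ol\Phi_1W_2$ involve only matrices of even degree. Their values are sums of ordinary commutators, so they have trace zero. Only the terms containing $W_1$ survive. Hence
\begin{equation}\label{eq:slice}
\Theta=\sum_{l=1}^{n^2}w_l\wedge\omega_l,
\end{equation}
where the $1$-forms $w_l$ are the entries of $W_1$, and the $\omega_l$ are $\F$-valued $2$-forms.

\emph{Step 3: computing $\Theta$.} The matrices $\ol\phi_1(a)$ commute, so they are simultaneously triangularizable over $\ol\F$. The diagonal entries give embeddings $\sigma_1,\dots,\sigma_n\colon\F\to\ol\F$. The inclusion occurs among them, because the bimodule $\F$ is a quotient of ${\rm Tor}_0^E(\F,\F)$. We claim that
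\begin{equation}\label{eq:eigen}
\Theta(a,b,c)=\sum_{l=1}^n\vartheta(\sigma_la,\sigma_lb,\sigma_lc).
\end{equation}
Indeed, the antisymmetrization of $1\otimes\ol\phi_1(a)\otimes\ol\phi_1(b)\otimes\ol\phi_1(c)$ is a Hochschild cycle of the $\mathbb{Q}$-algebra $M_n(\ol\F)$. The value $\Theta(a,b,c)$ is the pairing of the cocycle $\theta$ with the generalized trace of this cycle. Conjugation acts trivially on Hochschild homology; see \cite[Sections~1.2 and~1.3]{Lod}. For upper triangular matrices, only diagonal entries contribute to the generalized trace. This proves the claim.

Extend all forms $\ol\F$-multilinearly to the commutative ring $\mathcal{R}=\ol\F\otimes_{\mathbb Q}\F$. Distinct embeddings $\sigma$ define distinct maximal ideals $\mathfrak{p}_\sigma$ of $\mathcal{R}$. The term of \eqref{eq:eigen} belonging to $\sigma$ vanishes as soon as one argument lies in $\mathfrak{p}_\sigma^2$. By the Chinese remainder theorem, there is $\eta\in\mathcal{R}$ with $\eta-1\in\mathfrak{p}_\sigma^2$ for the inclusion, and $\eta\in\mathfrak{p}_\sigma^2$ for all other $\sigma$ among the $\sigma_l$. Then
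$$\Theta(\eta v_1,\eta v_2,\eta v_3)=m\,\vartheta(v_1,v_2,v_3)$$
for an integer $m\geq1$. By \eqref{eq:slice}, $\vartheta$ vanishes on $U\times U\times U$, where
$$U=\{v\in\mathcal{R}\mid w_l(\eta v)=0\mbox{ for all }l\}$$
has codimension at most $n^2$.

\emph{Step 4: the contradiction.} We use the slice rank argument of \cite{Tao}. Let $N=3n^2+1$. Let $U_r,U_s,U_t\subseteq\ol\F^N$ be the intersections of $U$ with the spans of the $r_i$, the $s_i$ and the $t_i$ for $i\leq N$. Each has codimension at most $n^2$. By \eqref{eq:jac}, the form $\sum_iu_iv_iv'_i$ vanishes for $(u,v,v')\in U_r\times U_s\times U_t$.

The space $U_r$ contains a vector $u$ with at least $N-n^2$ nonzero coordinates. The bilinear form $\sum_iu_iv_iv'_i$ in $(v,v')$ then has rank greater than $2n^2$. But it vanishes on $U_s\times U_t$, so its rank is at most $2n^2$. This is a contradiction.
\end{proof}

\appendix
\section{Strict and derived localizations of cellular dg algebras}

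In this appendix, we prove the conjecture of Keller and Wang \cite[Subsection~A.5]{CW1}. We follow their notation, and modules are right modules.

Let $k$ be a field and $A=(kQ,d)$ a \emph{finitely cellular} dg algebra. This means that $Q$ is a finite graded quiver whose arrows can be ordered so that the differential of each arrow involves only earlier ones. Put $R=kQ_0$. Let $\mathcal{P}$ be the dg category of finite direct sums of shifts of the modules $e_iA$, and let $S$ be a set of closed morphisms in $\mathcal{P}$. Denote by $\mathcal{P}_S$ the dg category obtained by strictly inverting $S$, and by $\mathcal{P}_{hS}$ the derived localization.

\begin{thm}\label{thm:KW}
The canonical dg functor $\mathcal{P}_{hS}\to\mathcal{P}_S$ is a quasi-equivalence.
\end{thm}

The proof rests on the following instance of homotopy transfer for cofibrant algebras; compare \cite{BM}.

\begin{lem}\label{lem:transfer}
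Every dg $A$-module $X$ is isomorphic in $\D(A)$ to a dg module with zero differential.
\end{lem}

\begin{proof}
As a complex of $R$-modules, $X$ is the sum of $H=H^*(X)$ and a contractible complex. Choose a contractible complex $C$ of $R$-modules with a surjection onto $H$, and put $Y=X\oplus C$. Let $p\colon Y\to X$ be the projection. Let $q\colon Y\to H$ be the sum of the two given maps to $H$. Both are surjective quasi-isomorphisms, and $(p,q)\colon Y\to X\oplus H$ is surjective.

Let $\mathcal{E}\subseteq\End_k(Y)$ be the dg subalgebra preserving both $\ker p=C$ and $\ker q$. The induced map $\mathcal{E}\to\End_k(X)$ is surjective, because $(p,q)$ is. Its kernel is an extension of $\Hom_k(\ker q,C\cap\ker q)$ by $\Hom_k(H,C)$. Both complexes are acyclic, so the map is a surjective quasi-isomorphism.

We can therefore lift the action $A^\op\to\End_k(X)$ to $\mathcal{E}$, compatibly with $R$, one arrow at a time in the given order. Now $Y$ is a dg $A$-module, and $\ker p$ and $\ker q$ are acyclic dg submodules. Hence $X\simeq Y\simeq Y/\ker q=H$ in $\D(A)$.
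\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KW}]
We identify dg $\mathcal{P}$-modules with dg $A$-modules. Call $X$ \emph{local} if $\Hom_A(s,X)$ is a quasi-isomorphism for each $s\in S$, and \emph{strictly local} if these maps are bijective. The restriction $\D(\mathcal{P}_{hS})\to\D(A)$ is fully faithful, and its essential image consists of the local modules; see \cite{Dri}, \cite[Subsection~8.2]{Toe} and \cite{BCL}. The dg $\mathcal{P}_S$-modules are the strictly local modules. Equivalently, they are the dg modules over the graded universal localization $A_S$, with its induced differential.

We first show that the restriction $\D(A_S)\to\D(A)$ is fully faithful. Let $\Omega_A$ be the kernel of the multiplication $A\otimes_RA\to A$. It corepresents the $R$-linear derivations of $A$. Such a derivation, with values in a graded $A_S$-bimodule, extends uniquely to $A_S$. Indeed, a matrix that is invertible modulo a square-zero ideal is invertible; compare \cite[Chapter~5]{Sch}. Hence
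$$A_S\otimes_A\Omega_A\otimes_AA_S\simeq\Omega_{A_S}.$$
As a graded bimodule, $\Omega_A=A\otimes_RkQ_1\otimes_RA$. The order on the arrows filters it by dg subbimodules whose factors are shifts of the bimodules $Ae_i\otimes_ke_jA$. So the cone of $\Omega_A\to A\otimes_RA$ is a cofibrant bimodule resolution of $A$. Consequently,
$$A_S\otimes^{\mathbf L}_AA_S\simeq{\rm Cone}(\Omega_{A_S}\to A_S\otimes_RA_S)\simeq A_S.$$
This proves full faithfulness.

Next, let $X$ be local. By Lemma~\ref{lem:transfer}, we may assume that its differential is zero. For $P\in\mathcal{P}$, the complex $\Hom_A(P,X)$ is a finite sum of shifts of the $Xe_i$, so its differential is zero too. The quasi-isomorphisms $\Hom_A(s,X)$ are then bijective, and $X$ is strictly local. Thus the essential image of $\D(A_S)\to\D(A)$ also consists of the local modules.

It follows that the restriction $\D(\mathcal{P}_S)\to\D(\mathcal{P}_{hS})$ is an equivalence. So is its left adjoint, which preserves representable modules. Hence $\mathcal{P}_{hS}\to\mathcal{P}_S$ is quasi-fully faithful. Since it is the identity on objects, it is a quasi-equivalence.
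\end{proof}

\end{document}
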